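\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=16.1cm,textheight=23cm,centering]{geometry}
\usepackage{enumitem,hyperref}
\hypersetup{hidelinks}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\sN}{\mathsf N}
\newcommand{\sd}{\mathsf d}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}

\title[Product-one subsequence counts]{Enumeration of product-one subsequences: The Bialostocki--Lotspeich bound for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
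\keywords{Bialostocki--Lotspeich conjecture; Product-one sequences; Zero-sum sequences; Erd\H{o}s--Ginzburg--Ziv theorem; Davenport constant}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of order $n\ge2$, and let $S$ be a sequence of
$\ell$ elements of $G$. Write $\sN_1^n(S)$ for the number of ways to choose
$n$ positions of $S$ whose terms multiply to $1$ in some order. Bialostocki
and Lotspeich conjectured, and Wang and Zeng recently proved, that
\[
 \sN_1^n(S)\ge\binom{\lfloor\ell/2\rfloor}{n}+\binom{\lceil\ell/2\rceil}{n}
\]
when $G$ is cyclic. We prove this inequality for every finite group, by a short
induction that does not rely on the cyclic case, and we find all cases of
equality with $\ell\ge2n-1$. For every finite abelian group we determine the
exact minimum of $\sN_1^n(S)$ for each $\ell\le2n$. For noncyclic groups we show
that the inequality can be improved by a factor exponential in $n$.
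\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a finite group, written multiplicatively with identity $1$. By a
\emph{sequence} over $G$ we mean an element $S=g_1\bdot\ldots\bdot g_\ell$ of
the free abelian monoid $\Fcal(G)$, so terms may be repeated and their order is
ignored. We call $S$ a \emph{product-one sequence} if its terms multiply to $1$
in some order. In an abelian group this is the multiplicative name for a
zero-sum sequence. Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} proved that any $2n-1$
elements of a cyclic group of order $n$ include $n$ that form a product-one
sequence. Olson \cite{Olson1976} showed that the same holds in every group of
order $n$.

To count these subsequences, let $S_I$ be the subsequence of $S$ in the
positions $I\subseteq[1,\ell]$, and put
\[
 \sN_1^k(S)=\bigl|\{I\subseteq[1,\ell]:|I|=k,\ S_I\text{ is a product-one sequence}\}\bigr|,
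 \qquad
 B(\ell,n)=\binom{\lfloor\ell/2\rfloor}{n}+\binom{\lceil\ell/2\rceil}{n}.
\]
If $G$ is cyclic of order $n$ and $ab^{-1}$ generates $G$, then the sequence
\begin{equation}\label{eq:extremal}
 a^{[\lceil\ell/2\rceil]}\bdot b^{[\lfloor\ell/2\rfloor]},
\end{equation}
in which the brackets indicate multiplicities, has exactly $B(\ell,n)$
product-one subsequences of length $n$. Bialostocki and Lotspeich
\cite[Conjecture~5.4]{BL} conjectured that no sequence of length $\ell$ over a
cyclic group has fewer; see also \cite[Conjecture~8.8]{GG}. Their conjecture
was settled in 2026.

\begin{theorem}[Wang and Zeng \cite{WZ}]\label{thm:WZ}
If $G$ is cyclic of order $n\ge2$, then $\sN_1^n(S)\ge B(|S|,n)$ for all
$S\in\Fcal(G)$.
\end{theorem}

Earlier, F\"uredi and Kleitman \cite{FK} had obtained this bound for very long
sequences and for $n$ a product of two distinct primes, and Kisin \cite{Kisin}
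for $n=p^a$ and $n=p^aq$ with $p,q$ prime. Gao \cite{Gao1999} proved it for
$|S|<5n/2$, and his results include the case of equality when $|S|=2n-1$. The
proof in \cite{WZ} is an induction on $n$ that combines the theorems of Kisin
and Grynkiewicz with Kneser's theorem, random matchings and numerical estimates.

Less is known outside cyclic groups. Grynkiewicz \cite{Grynkiewicz} proved that
$\sN_1^n(S)\ge B(|S|,n)$ for abelian groups of order $n\ge30$, provided that
$|S|\le19n/3$. Gao and Peng \cite{GaoPeng} studied $\sN_1^n(S)$ for certain
groups of rank two, at the shortest length that forces it to be positive. For
nonabelian groups, recent work such as \cite{Qu,ZhaoWang} concerns the existence
of product-one subsequences, and we know of no earlier counting theorem of this
kind.

Our main result removes every hypothesis on the group from
Theorem~\ref{thm:WZ} and identifies the extremal sequences.

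\begin{theorem}\label{thm:main}
Let $G$ be any finite group of order $n\ge2$, and let $S\in\Fcal(G)$ have length
$\ell$. Then
\[
 \sN_1^n(S)\ge\binom{\lfloor\ell/2\rfloor}{n}+\binom{\lceil\ell/2\rceil}{n}.
\]
If $\ell\ge2n-1$, then equality holds if and only if $G$ is cyclic and $S$ has
the form \eqref{eq:extremal} with $\ord(ab^{-1})=n$.
\end{theorem}

It remains to ask how large the count must be when $G$ is not cyclic. Let
$\sd(G)$ be the small Davenport constant, that is, the greatest length of a
sequence over $G$ with no nonempty product-one subsequence. For abelian groups
we obtain the exact answer up to length $2n$, which includes the whole range in
which $B(\ell,n)$ vanishes.

\begin{theorem}\label{thm:abelian}
Let $G$ be an abelian group of order $n\ge2$, and let $k$ be a positive multiple
of $n$. The minimum of $\sN_1^k(S)$ over all $S\in\Fcal(G)$ of length $\ell$ is
\[
 \binom{\ell-\sd(G)}{k}\quad\text{if }\ell\le2k-1,
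 \qquad\text{and}\qquad
 2\binom{2k-1-\sd(G)}{k}\quad\text{if }\ell=2k.
\]
Moreover, every $S\in\Fcal(G)$ of length $\ell\ge2k-1$ satisfies
\begin{equation}\label{eq:abelian-long}
 \sN_1^k(S)\ge\binom{\ell}{k}\prod_{i=1}^{\sd(G)}\frac{k-i}{2k-i}.
\end{equation}
\end{theorem}

For $\ell\ge2n-1$ and $m=\lceil\ell/2\rceil$ we have
$B(\ell,n)=\binom\ell n\prod_{i=1}^{n-1}\frac{m-i}{2m-i}\le2^{1-n}\binom\ell n$.
The next theorem therefore improves Theorem~\ref{thm:main} exponentially for
all noncyclic groups.

\begin{theorem}\label{thm:noncyclic}
There is an absolute constant $c>0$ such that
\[
 \sN_1^n(S)\ge c\,(3/5)^n\binom{\ell}{n}
\]
for every noncyclic group $G$ of order $n$ and every $S\in\Fcal(G)$ of length
$\ell\ge2n-1$. For noncyclic abelian groups the base $3/5$ can be replaced by
$3\sqrt3/8$, and by no larger number.
\end{theorem}

We do not determine the exact minimum for an individual nonabelian group, or for
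a noncyclic abelian group when $\ell>2n$. The base $3/5$ is not claimed to be
optimal.

The proof of Theorem~\ref{thm:main} is an induction on the length of $S$, and
the only outside result it needs is Kemperman's inequality. We count
subsequences whose product lies in a target set containing a power of the most
frequent term. Deleting a suitable block of distinct terms enlarges the target
set, and this gives a recursion of Pascal type. The use of a most frequent term
together with blocks of distinct terms is familiar from the proof of Gao's
theorem \cite{Gao1996}. Section~\ref{sec:binomial} provides a solution of the
recursion, and Section~\ref{sec:target} carries out the induction.
Theorems~\ref{thm:abelian} and~\ref{thm:noncyclic} rest on an exchange argument,
given in Section~\ref{sec:matching}. The three proofs are completed in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

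Throughout, $G$ is a finite group of order $n\ge2$. For integers $a,b$, the set
of integers $j$ with $a\le j\le b$ is denoted by $[a,b]$. If $k\ge0$ and $a<k$
are integers, then $\binom ak=0$. For $X,Y\subseteq G$ we write
$XY=\{xy:x\in X,\ y\in Y\}$ and $X^{-1}=\{x^{-1}:x\in X\}$. We put $X^0=\{1\}$
and $X^{j+1}=X^jX$.

Let $S\in\Fcal(G)$. We write $|S|$ for its length, $\mathsf v_g(S)$ for the
multiplicity of $g$, $\supp(S)$ for the set of elements occurring in $S$, and
$\mathsf h(S)=\max_{g\in G}\mathsf v_g(S)$. The set of products of all the terms
of $S$, taken in all possible orders, is $\pi(S)$. For the empty sequence this
set is $\{1\}$. We call $S$ \emph{product-one free} if it has no nonempty
product-one subsequence. Considering partial products shows that
$\sd(G)\le n-1$. For $A\subseteq G$ and $k\ge0$, put
\[
 \sN_A^k(S)=\bigl|\{I\subseteq[1,|S|]:|I|=k,\ \pi(S_I)\cap A\ne\emptyset\}\bigr|,
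\]
so that $\sN_1^k(S)=\sN_{\{1\}}^k(S)$. A set $I$ counted by $\sN_1^k(S)$ is
called a \emph{product-one $k$-set}.

Three known theorems will be used. The last two are needed only for
Theorems~\ref{thm:abelian} and~\ref{thm:noncyclic}.

\begin{theorem}[Kemperman \cite{Kemperman}]\label{thm:kemperman}
Let $P,Q$ be finite subsets of a group. If some element has exactly one
representation $pq$ with $p\in P$ and $q\in Q$, then $|PQ|\ge|P|+|Q|-1$.
\end{theorem}

\begin{theorem}[Gao \cite{Gao1996}]\label{thm:gao}
If $G$ is abelian, then every sequence over $G$ of length at least $n+\sd(G)$
has a product-one subsequence of length $n$.
\end{theorem}

\begin{theorem}[Olson and White \cite{OW}]\label{thm:OW}
Suppose that $G$ is not cyclic, and let $u_1,\ldots,u_m\in G$ with $m>n/2$. Then
$u_{j_1}\cdots u_{j_r}=1$ for some $r\ge1$ and $j_1<\cdots<j_r$. In particular,
$\sd(G)\le\lfloor n/2\rfloor$.
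\end{theorem}

We also record two simple observations.

\begin{lemma}\label{lem:averaging}
Let $k\le m\le\ell$. If $\sN_1^k(T)\ge M$ for all $T\in\Fcal(G)$ of length $m$,
then $\sN_1^k(S)\ge M\binom\ell k/\binom mk$ for all $S\in\Fcal(G)$ of length
$\ell$.
\end{lemma}

\begin{proof}
Each of the $\binom\ell m$ sets of $m$ positions contains at least $M$
product-one $k$-sets, and each $k$-set lies in $\binom{\ell-k}{m-k}$ of them.
Now use $\binom\ell m\binom mk=\binom\ell k\binom{\ell-k}{m-k}$.
\end{proof}

\begin{lemma}\label{lem:substitution}
Suppose that $x_1\cdots x_k=1$ in $G$. Let $E\subseteq[1,k]$, and let $y_j\in G$
for $j\in E$. Put $p_j=x_1\cdots x_j$ and $u_j=p_{j-1}y_jp_j^{-1}$. If
$j_1<\cdots<j_r$ belong to $E$, then replacing $x_j$ by $y_j$ for
$j\in\{j_1,\ldots,j_r\}$ changes the product $x_1\cdots x_k$ into
$u_{j_1}\cdots u_{j_r}$.
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_k$ be the new factors. As $p_0=p_k=1$, their product is the
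ordered product of the elements $p_{j-1}w_jp_j^{-1}$. Such an element equals
$u_j$ if $x_j$ was replaced, and $1$ otherwise.
\end{proof}

\section{A family of binomial sums}\label{sec:binomial}

For integers $0\le d\le k$, define $\Phi(\ell,k,d)$ by
\begin{equation}\label{eq:generating}
 f_{k,d}(t)=\frac{t^{k+d}}{(1-t)^{k+1}(1+t)^d}
 =\frac{t^{k+d}}{(1-t)^{k+1-d}(1-t^2)^d}
 =\sum_{\ell\ge0}\Phi(\ell,k,d)\,t^\ell.
\end{equation}
The second expression shows that $\Phi(\ell,k,d)\ge0$, and that
$\Phi(\ell,k,d)=0$ for $\ell<k+d$.

\begin{lemma}\label{lem:phi}
Let $\ell\ge0$ and $0\le d\le k$.
\begin{enumerate}
\item We have $\Phi(\ell,k,0)=\binom\ell k$, and $\Phi(\ell,k,k-1)=B(\ell,k)$ if
$k\ge1$.
\item If $d\ge1$, then $\Phi(\ell,k,d-1)\ge\Phi(\ell,k,d)$.
\item We have $(\ell-k)\,\Phi(\ell,k,d)\ge(k+1)\,\Phi(\ell,k+1,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from $f_{k,0}=t^k/(1-t)^{k+1}$ and
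\[
 f_{k,k-1}=\frac{t^{2k-1}(1+t)^2}{(1-t^2)^{k+1}}
 =(t^{-1}+2+t)\sum_{m\ge k}\binom mk t^{2m}.
\]
The second follows from $f_{k,d-1}-f_{k,d}=f_{k,d}/t$. For the third,
logarithmic differentiation gives
\[
 tf_{k,d}'=\Bigl(k+\frac{(k+1)t}{1-t}+\frac d{1+t}\Bigr)f_{k,d}
 =kf_{k,d}+(k+1)f_{k+1,d}+\frac{d\,t^{k+d}}{(1-t)^{k-d}(1-t^2)^{d+1}},
\]
and the last series has nonnegative coefficients.
\end{proof}

The next inequality is the recursion that drives the induction.

\begin{lemma}\label{lem:recursion}
Let $1\le r\le d\le k$ and $\ell\ge r+1$. Then
\[
 \Delta:=\Phi(\ell-r-1,k,d)+\Phi(\ell-r-1,k-1,d-r)-\Phi(\ell,k,d)\ge0.
\]
If $d=k-1$ and $\ell\ge2k$, then
$\Delta\ge(r-1)\binom{\lfloor\ell/2\rfloor-1}{k-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:generating}, $\Delta$ is the coefficient of $t^\ell$ in
\[
 t^{r+1}f_{k-1,d-r}-(1-t^{r+1})f_{k,d}
 =t^{k+d}\,\frac{(1+t)^r-(1+t+\cdots+t^r)}{(1-t)^{k-d}(1-t^2)^d}.
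\]
The numerator of the fraction has nonnegative coefficients, and so does the
reciprocal of its denominator. Hence $\Delta\ge0$. The linear term of the
numerator is $(r-1)t$. When $d=k-1$, this term alone contributes
\[
 (r-1)\frac{t^{2k}(1+t)}{(1-t^2)^k}
 =(r-1)(1+t)\sum_{m\ge k}\binom{m-1}{k-1}t^{2m},
\]
which gives the second assertion.
\end{proof}

\section{Enlarging the target set}\label{sec:target}

The following lemma selects the block to be deleted. In its application, $X$ is
the support of the sequence and $z$ is a most frequent term. Property (2) will
ensure that $z$ remains a most frequent term after the deletion. The integer $i$
is needed only for nonabelian groups.

\begin{lemma}\label{lem:block}
Let $z\in X\subseteq G$, let $k\ge1$, and let $A\subseteq G$ satisfy $z^k\in A$
and $X^k\not\subseteq A$. Then there are $i\in[0,k-1]$ and $Y\subseteq X$ with
$|Y|\ge2$ such that, with $C=z^{-i}A$,
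\begin{enumerate}
\item $w^{-1}A=C$ for every $w\in X^i$;
\item either $Y=X$ or $z\notin Y$;
\item $z^{k-1-i}\in Y^{-1}C$;
\item $|Y^{-1}C|\ge|A|+|Y|-1+i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $j\ge0$ \emph{uniform} if $w^{-1}A=z^{-j}A$ for all $w\in X^j$. Then $0$ is
uniform. On the other hand $k$ is not, for otherwise $1\in z^{-k}A=w^{-1}A$ for
all $w\in X^k$, which means $X^k\subseteq A$. Let $i+1$ be the least integer
that is not uniform. Then $i\in[0,k-1]$ and (1) holds. Since
$(wx)^{-1}A=x^{-1}C$ for $w\in X^i$ and $x\in X$, the sets $x^{-1}C$ with
$x\in X$ are not all equal. In particular $|X|\ge2$, and the subgroup
$K=\{g\in G:gC=C\}$ does not contain $Xz^{-1}$.

\smallskip
\noindent\emph{Growth from two terms.}
We claim that
\begin{equation}\label{eq:two-terms}
 |x^{-1}C\cup y^{-1}C|\ge|A|+|K|
 \qquad\text{whenever }x^{-1}C\ne y^{-1}C.
\end{equation}
Put $P=\{x^{-1}\}\cup y^{-1}K$. Then $|P|=|K|+1$ and $PC=x^{-1}C\cup y^{-1}C$.
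The sets $x^{-1}C$ and $y^{-1}C$ are distinct and have the same size, so the
first has an element outside the second. That element has exactly one
representation in $PC$. Theorem~\ref{thm:kemperman} now gives
\eqref{eq:two-terms}.

\smallskip
\noindent\emph{The size of the stabilizer.}
We next show that
\begin{equation}\label{eq:stabilizer}
 |K|\ge|X|+i-1\qquad\text{if }i\ge1.
\end{equation}
Let $x\in X$ and $s\in[1,i]$. Applying (1) to $w=z^{i-s}xz^{s-1}$ gives
$wC=A=z^iC$. Hence $K$ contains $z^{-i}w=z^{-s}(xz^{-1})z^s$. For $m\in[1,i]$,
let $H_m$ be the subgroup generated by the sets $z^{-s}(Xz^{-1})z^s$ with
$s\in[1,m]$. Then
\[
 H_1\subseteq\cdots\subseteq H_i\subseteq K,\qquad |H_1|\ge|X|.
\]
Suppose that $H_m=H_{m+1}$ for some $m<i$. Since $z^{-1}H_mz\subseteq H_{m+1}$,
the element $z$ normalizes $H_m$. Then
$Xz^{-1}\subseteq zH_1z^{-1}\subseteq H_m\subseteq K$, a contradiction. Thus the
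groups $H_m$ increase strictly, and \eqref{eq:stabilizer} follows.

\smallskip
\noindent\emph{Choice of the block.}
Suppose first that there are $x,y\in X\setminus\{z\}$ with
\begin{equation}\label{eq:good-pair}
 z^{k-1-i}\in x^{-1}C\qquad\text{and}\qquad x^{-1}C\ne y^{-1}C.
\end{equation}
Take $Y=\{x,y\}$, so that (2) and (3) hold. We have $|K|\ge i+1$, trivially if
$i=0$ and by \eqref{eq:stabilizer} otherwise. Hence \eqref{eq:two-terms}
gives~(4).

If there is no such pair, take $Y=X$. Then (2) holds, and (3) holds because
$z^{k-1-i}\in z^{-1}C$. For $i\ge1$, property (4) follows from
\eqref{eq:two-terms} and \eqref{eq:stabilizer}. Let $i=0$. By
Theorem~\ref{thm:kemperman}, it suffices to find an element of $z^{-1}C$ that
lies in none of the sets $x^{-1}C$ with $x\in X\setminus\{z\}$. If $z^{k-1}$
lies in none of them, we are done. Otherwise, since \eqref{eq:good-pair} has no
solution, all these sets coincide. Their common value differs from $z^{-1}C$
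and has the same size, so it misses an element of $z^{-1}C$, as required.
\end{proof}

We can now prove the general counting statement.

\begin{proposition}\label{prop:target}
Let $S\in\Fcal(G)$ have length $\ell$, and let $z\in G$ satisfy
$\mathsf v_z(S)=\mathsf h(S)$. Let $0\le d\le k$ be integers, and let
$A\subseteq G$ satisfy $z^k\in A$ and $|A|\ge n-d$. Then
\[
 \sN_A^k(S)\ge\Phi(\ell,k,d).
\]
\end{proposition}

\begin{proof}
We use induction on $\ell$, for all $k$, $d$ and $A$ at once. Put $X=\supp(S)$.
If $X^k\subseteq A$, then
$\sN_A^k(S)=\binom\ell k\ge\Phi(\ell,k,d)$ by Lemma~\ref{lem:phi}(1) and (2).
This covers $\ell=0$ and $k=0$.

Assume that $X^k\not\subseteq A$. Then $z\in X$ and $k\ge1$. Take $i$, $Y$ and
$C$ from Lemma~\ref{lem:block}, and put
\[
 r=|Y|-1,\qquad A'=Y^{-1}C,\qquad k'=k-1-i,\qquad d'=d-r-i.
\]
Properties (3) and (4) give $z^{k'}\in A'$ and $|A'|\ge n-d'$. In particular
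$d'\ge0$, so $1\le r\le d$. Since $r\ge1$ and $d\le k$, we also have $d'\le k'$.

Delete from $S$ one position for each element of $Y$. The resulting sequence
$S'$ has length $\ell'=\ell-r-1$. By property (2), either every positive
multiplicity drops by one or the multiplicity of $z$ is unchanged. In both cases
$\mathsf v_z(S')=\mathsf h(S')$. The induction hypothesis therefore gives
\begin{equation}\label{eq:induction}
 \sN_A^k(S')\ge\Phi(\ell',k,d),\qquad \sN_{A'}^{k'}(S')\ge\Phi(\ell',k',d').
\end{equation}

For $j\ge k'$, let $\Ucal_j$ be the family of $j$-sets of positions of $S'$ that
contain a $k'$-set $T$ with $\pi(S_T)\cap A'\ne\emptyset$. We claim that
$|\Ucal_j|\ge\Phi(\ell',j,d')$. For $j=k'$ this is the second inequality in
\eqref{eq:induction}. Suppose that it holds for $j$. If $j\ge\ell'$, then
$\Phi(\ell',j+1,d')=0$. If $j<\ell'$, then counting inclusions between members
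of $\Ucal_j$ and $\Ucal_{j+1}$ and using Lemma~\ref{lem:phi}(3), we get
\[
 (j+1)|\Ucal_{j+1}|\ge(\ell'-j)|\Ucal_j|\ge(\ell'-j)\Phi(\ell',j,d')
 \ge(j+1)\Phi(\ell',j+1,d').
\]
This proves the claim. As $d'\le d-r\le k-1$, Lemma~\ref{lem:phi}(2) yields
\begin{equation}\label{eq:shadow}
 |\Ucal_{k-1}|\ge\Phi(\ell',k-1,d-r).
\end{equation}

Let $V\in\Ucal_{k-1}$. Choose a $k'$-set $T\subseteq V$, an element
$g\in\pi(S_T)$ and an element $y\in Y$ with $yg\in C$. Let $w\in X^i$ be the
product, in any order, of the $i$ terms in the positions $V\setminus T$. By
property (1), $wyg\in wC=A$. Thus adding to $V$ the deleted position of $y$
produces a set counted by $\sN_A^k(S)$. Different sets $V$ produce different
$k$-sets, and none of these is counted by $\sN_A^k(S')$. By
\eqref{eq:induction}, \eqref{eq:shadow} and Lemma~\ref{lem:recursion},
\[
 \sN_A^k(S)\ge\sN_A^k(S')+|\Ucal_{k-1}|
 \ge\Phi(\ell',k,d)+\Phi(\ell',k-1,d-r)\ge\Phi(\ell,k,d).\qedhere
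\]
\end{proof}

\section{Exchanging terms along a random matching}\label{sec:matching}

Starting from one product-one set, we produce others by exchanging its terms
with terms outside it. Random matchings were used for this counting problem in
\cite{WZ}. The binomial weights in Lemma~\ref{lem:exchange} also occur in the
work of Amireddy, Behera, Srinivasan and Sudan \cite{ABSS}, who used them to
bound the support of a polynomial on a Boolean slice.

Let $S=g_1\bdot\ldots\bdot g_\ell$ with $\ell\le2k$. Let $I$ be a product-one
$k$-set, and fix an ordering of $I$ in which the product is $1$. Put
$J=[1,\ell]\setminus I$. For an injection $\tau:J\to I$, let $\Vcal_\tau$ be the
family of sets $V\subseteq J$ such that this ordered product is still $1$ after
$g_{\tau(j)}$ has been replaced by $g_j$ for all $j\in V$. Note that
$\emptyset\in\Vcal_\tau$. If $G$ is abelian, let $S_\tau$ be the sequence of
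length $\ell$ consisting of $k$ terms equal to $1$ and the terms
$g_jg_{\tau(j)}^{-1}$ with $j\in J$.

\begin{lemma}\label{lem:exchange}
If $\tau$ is a uniformly random injection from $J$ to $I$, then
\[
 \sN_1^k(S)\ge\mathbb E\sum_{V\in\Vcal_\tau}\binom k{|V|}.
\]
If $G$ is abelian, then $\sN_1^k(S)=\mathbb E\,\sN_1^k(S_\tau)$.
\end{lemma}

\begin{proof}
Every $k$-set of positions is $(I\setminus W)\cup V$ for a unique pair
$V\subseteq J$, $W\subseteq I$ with $|V|=|W|$. For such a pair, the event
$\tau(V)=W$ has probability $1/\binom k{|V|}$. Hence
\[
 \mathbb E\sum_{V\in\Vcal_\tau}\binom k{|V|}
 =\sum_{(V,W)}\mathbb P\bigl(V\in\Vcal_\tau\mid\tau(V)=W\bigr).
\]
A summand on the right is at most $1$, and it is zero unless
$(I\setminus W)\cup V$ is a product-one $k$-set. This proves the inequality.

If $G$ is abelian, the summand equals $1$ for every product-one $k$-set, so
equality holds. In this case $V\in\Vcal_\tau$ exactly when
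$\prod_{j\in V}g_jg_{\tau(j)}^{-1}=1$. Such a set $V$ can be completed to a
$k$-set by the $k$ added terms of $S_\tau$ in $\binom k{|V|}$ ways. Therefore
$\sum_{V\in\Vcal_\tau}\binom k{|V|}=\sN_1^k(S_\tau)$.
\end{proof}

In the abelian case, this identity allows us to simplify an extremal sequence.

\begin{proposition}\label{prop:short}
Let $G$ be abelian, let $k\ge1$, and let $S\in\Fcal(G)$ have length
$\ell\le2k-1$. If $\sN_1^k(S)>0$, then
$\sN_1^k(S)\ge\binom{\ell-\sd(G)}{k}$.
\end{proposition}

\begin{proof}
Call a sequence of length $\ell$ \emph{extremal} if it attains the least
positive value of $\sN_1^k$ among sequences of that length. We may assume that
$S$ is extremal and that, subject to this, $h=\mathsf v_1(S)$ is as large as
possible.

Let $I$ be any product-one $k$-set of $S$. Each $S_\tau$ contains $1^{[k]}$, so
$\sN_1^k(S_\tau)>0$ and hence $\sN_1^k(S_\tau)\ge\sN_1^k(S)$. By
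Lemma~\ref{lem:exchange}, the average of the numbers $\sN_1^k(S_\tau)$ is
$\sN_1^k(S)$. Thus every $S_\tau$ is extremal, and
\begin{equation}\label{eq:maximal}
 k\le\mathsf v_1(S_\tau)\le h\qquad\text{for every choice of $I$ and $\tau$.}
\end{equation}
Write $S=1^{[h]}\bdot U$, so that $|U|=\ell-h\le k-1$.

Suppose that a nonempty set $T$ of positions of $U$ has product $1$. Since
$h\ge k$, we can complete $T$ to a product-one $k$-set $I$ by adding positions
of terms equal to $1$. Fix $p\in T$. Since $|J|\le k-1$, there is an injection
$\tau:J\to I\setminus\{p\}$. The term $g_jg_{\tau(j)}^{-1}$ can differ from $1$
only if the pair $\{j,\tau(j)\}$ contains a position of $U$. These pairs are
disjoint, and none contains $p$. Hence $S_\tau$ has at most $|U|-1$ terms
different from $1$, contrary to \eqref{eq:maximal}.

It follows that $U$ is product-one free. Therefore $|U|\le\sd(G)$ and
$\sN_1^k(S)=\binom hk\ge\binom{\ell-\sd(G)}k$.
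\end{proof}

For nonabelian groups we estimate the sum in Lemma~\ref{lem:exchange} directly.
The next lemma is a weighted form of the branching argument for Olson's lower
bound on the number of subsequences with a given sum \cite{Olson1969}.

\begin{lemma}\label{lem:branching}
Let $D,e\ge0$ be integers, and let $\Vcal$ be a nonempty family of subsets of a
set $J$ with $|J|=D+e$. Suppose that for every $V\in\Vcal$ and every
$E\subseteq J$ with $|E|=D+1$, there is a nonempty $R\subseteq E$ with
$V\triangle R\in\Vcal$. Then every function $\omega$ on the nonnegative integers
with $\omega\ge0$ satisfies
\[
 \sum_{V\in\Vcal}\omega(|V|)\ge\sum_{i=0}^e\binom ei\min_{i\le j\le i+D}\omega(j).
\]
\end{lemma}

\begin{proof}
We use induction on $e$. For $e=0$, any one member of $\Vcal$ gives the bound.
For $e\ge1$, the hypothesis provides two distinct members of $\Vcal$. Choose
$p\in J$ lying in exactly one of them. The families
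\[
 \{V\in\Vcal:p\notin V\}\qquad\text{and}\qquad\{V\setminus\{p\}:p\in V\in\Vcal\}
\]
are nonempty, and both satisfy the hypothesis on $J\setminus\{p\}$. Apply the
induction hypothesis to the first with $\omega$, and to the second with
$j\mapsto\omega(j+1)$. Adding the two bounds and using
$\binom{e-1}i+\binom{e-1}{i-1}=\binom ei$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:noncyclic}
Suppose that $G$ is not cyclic, and put $e=n-1-\lfloor n/2\rfloor$ and
$i=\lfloor e/2\rfloor$. Then every $S\in\Fcal(G)$ of length $2n-1$ satisfies
$\sN_1^n(S)\ge\binom ei\binom ni$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:target} with $A=\{1\}$, $k=n$ and $d=n-1$, there is a
product-one $n$-set $I$. Put $D=\lfloor n/2\rfloor$, so that $|J|=n-1=D+e$. Fix
an injection $\tau:J\to I$, a set $V\in\Vcal_\tau$, and a set $E\subseteq J$
with $|E|=D+1$.

The ordered product belonging to $V$ equals $1$. For each $j\in E$, its factor
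in the place of $\tau(j)$ is one of $g_j$ and $g_{\tau(j)}$, and may be replaced
by the other. By Lemma~\ref{lem:substitution} and Theorem~\ref{thm:OW}, some
nonempty set $R\subseteq E$ of these replacements leaves the product equal to
$1$. That is, $V\triangle R\in\Vcal_\tau$.

Thus Lemma~\ref{lem:branching} applies to $\Vcal_\tau$ with
$\omega(j)=\binom nj$. Since $i+D\le n-i$, we have $\binom nj\ge\binom ni$ for
$j\in[i,i+D]$. Hence $\sum_{V\in\Vcal_\tau}\binom n{|V|}\ge\binom ei\binom ni$
for every $\tau$, and Lemma~\ref{lem:exchange} completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:abelian} and~\ref{thm:noncyclic}}
\label{sec:proofs}

We first settle the case of equality at the shortest length. For cyclic groups
the following lemma is contained in \cite{Gao1999}.

\begin{lemma}\label{lem:unique}
If $S\in\Fcal(G)$ has length $2n-1$ and $\sN_1^n(S)=1$, then $G$ is cyclic and
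$S=a^{[n]}\bdot b^{[n-1]}$ with $\ord(ab^{-1})=n$.
\end{lemma}

\begin{proof}
Write $S=x_1\bdot\ldots\bdot x_n\bdot y_1\bdot\ldots\bdot y_{n-1}$ with
$x_1\cdots x_n=1$, and define $u_1,\ldots,u_{n-1}$ as in
Lemma~\ref{lem:substitution}. Since there is only one product-one $n$-set,
\begin{equation}\label{eq:ordered-free}
 u_{j_1}\cdots u_{j_r}\ne1\qquad\text{whenever $r\ge1$ and $j_1<\cdots<j_r$.}
\end{equation}
For $s\le t$, put $P_{s,t}=\{1,u_s\}\cdots\{1,u_t\}$. This set contains $1$,
whereas $P_{s,t}u_{t+1}$ and $u_{s-1}P_{s,t}$ do not. So appending a factor on
either side increases the size of $P_{s,t}$ by at least one. If $u_j\ne u_{j+1}$
for some $j$, then $|P_{j,j+1}|=4$ by \eqref{eq:ordered-free}, and hence
$|P_{1,n-1}|\ge4+(n-3)>n$. This is impossible. Thus all the $u_j$ equal one
element $u$, which has order $n$ by \eqref{eq:ordered-free}. In particular $G$
is cyclic, and $y_j=ux_j$ for $j\in[1,n-1]$.

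It remains to show that the $x_j$ are all equal. For $n=2$ this follows from
$x_1x_2=1$. Let $n\ge3$. As $G$ is abelian, the argument above applies to every
ordering of $x_1,\ldots,x_n$, and it gives $y_1x_1^{-1}=y_2x_2^{-1}$ for each of
them. Given two of these $n$ terms, put a third term in the second place, and
put each of the two in turn in the first place. This shows that the two terms
are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z$ be an element with $\mathsf v_z(S)=\mathsf h(S)$. Since $z^n=1$,
Proposition~\ref{prop:target} applies with $A=\{1\}$, $k=n$ and $d=n-1$.
Together with Lemma~\ref{lem:phi}(1), it gives
\[
 \sN_1^n(S)\ge\Phi(\ell,n,n-1)=B(\ell,n).
\]
If $G$ is cyclic and $\ord(ab^{-1})=n$, then $a^jb^{n-j}=(ab^{-1})^j$ equals $1$
only for $j=0$ and $j=n$ in $[0,n]$. So equality holds for the sequence
\eqref{eq:extremal}.

Conversely, suppose that $\ell\ge2n-1$ and $\sN_1^n(S)=B(\ell,n)$. The case
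$\ell=2n-1$ is Lemma~\ref{lem:unique}, so let $\ell\ge2n$. Put $X=\supp(S)$ and
$r=|X|-1$.

Suppose that $r\ge2$. Delete one position for each element of $X$, and call the
resulting sequence $S'$. Then $\mathsf v_z(S')=\mathsf h(S')$. A set of $n-1$
positions of $S'$ having a product in $X^{-1}$ becomes a product-one $n$-set
when a suitable deleted position is added. Moreover $z^{n-1}=z^{-1}\in X^{-1}$
and $|X^{-1}|=n-(n-1-r)$. By Proposition~\ref{prop:target} and
Lemma~\ref{lem:recursion},
\begin{align*}
 \sN_1^n(S)&\ge\sN_1^n(S')+\sN_{X^{-1}}^{n-1}(S')\\
 &\ge\Phi(\ell-r-1,n,n-1)+\Phi(\ell-r-1,n-1,n-1-r)\\
 &\ge B(\ell,n)+(r-1)\binom{\lfloor\ell/2\rfloor-1}{n-1}>B(\ell,n),
\end{align*}
a contradiction.

Hence $S=a^{[u]}\bdot b^{[v]}$ with $a\ne b$ and $u\ge v\ge0$. Since
$a^n=b^n=1$, we have $\sN_1^n(S)\ge\binom un+\binom vn$. If $u\ge v+2$, then
replacing $(u,v)$ by $(u-1,v+1)$ lowers this sum by
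$\binom{u-1}{n-1}-\binom v{n-1}$. This difference is nonnegative, and it is
positive when $u>n$. The first such replacement has $u>\ell/2\ge n$, so
$u\ge v+2$ would give $\sN_1^n(S)>B(\ell,n)$. Therefore $u=\lceil\ell/2\rceil$
and $v=\lfloor\ell/2\rfloor$, and no product-one $n$-set involves both $a$ and
$b$. The subsequence $a^{[n]}\bdot b^{[n-1]}$ then has exactly one product-one
$n$-set. By Lemma~\ref{lem:unique}, $G$ is cyclic and $\ord(ab^{-1})=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Put $D=\sd(G)$, so that $D\le n-1\le k-1$. Let $U$ be a product-one free
sequence of length $D$.

Let $\ell\le2k-1$. If $\ell\ge k+D$, then $k/n$ successive applications of
Theorem~\ref{thm:gao} show that $\sN_1^k(S)>0$ for every $S$ of length $\ell$.
Proposition~\ref{prop:short} then gives $\sN_1^k(S)\ge\binom{\ell-D}k$. If
$\ell<k+D$, this binomial coefficient is zero. The bound is attained by
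$1^{[\ell-D]}\bdot U$ when $\ell\ge D$, and by every sequence when $\ell<D$.

For $\ell\ge2k-1$, Lemma~\ref{lem:averaging} with $m=2k-1$ now gives
\begin{equation}\label{eq:abelian-ratio}
 \sN_1^k(S)\ge\binom\ell k\binom{2k-1-D}{k}\Big/\binom{2k-1}{k},
\end{equation}
which is \eqref{eq:abelian-long}. For $\ell=2k$ the right side equals
$2\binom hk$, where $h=2k-1-D$. To attain this value, let $W$ be obtained from
$U$ by adjoining the inverse of its product. A proper nonempty product-one
subsequence of $W$, or else its complement, would be a nonempty product-one
subsequence of $U$. So $W$ has none, and the sequence $1^{[h]}\bdot W$ of length
$2k$ satisfies
\[
 \sN_1^k(1^{[h]}\bdot W)=\binom hk+\binom h{k-D-1}=2\binom hk.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncyclic}]
A noncyclic group has order $n\ge4$. We write $\asymp$ for equality up to
positive absolute constant factors. With $e$ and $i$ as in
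Proposition~\ref{prop:noncyclic}, we have $e=n/2+O(1)$ and $i=n/4+O(1)$.
Stirling's formula gives
\[
 \binom ei\asymp\frac{2^{n/2}}{\sqrt n},\qquad
 \binom ni\asymp\frac{(4\cdot3^{-3/4})^n}{\sqrt n},\qquad
 \binom{2n-1}{n}\asymp\frac{4^n}{\sqrt n}.
\]
By Proposition~\ref{prop:noncyclic} and Lemma~\ref{lem:averaging},
\[
 \frac{\sN_1^n(S)}{\binom\ell n}\ge\frac{\binom ei\binom ni}{\binom{2n-1}n}
 \asymp\frac{(4/27)^{n/4}}{\sqrt n}.
\]
Since $4/27>(3/5)^4$, the first assertion follows.

If $G$ is also abelian, then $\sd(G)\le\lfloor n/2\rfloor$ by
Theorem~\ref{thm:OW}. Now \eqref{eq:abelian-ratio} with $k=n$ and Stirling's
formula give
\[
 \frac{\sN_1^n(S)}{\binom\ell n}
 \ge\frac{\binom{2n-1-\lfloor n/2\rfloor}{n}}{\binom{2n-1}{n}}
 \asymp\Bigl(\frac{3\sqrt3}{8}\Bigr)^n.
\]
Finally, let $4\mid n$ and $G=\langle a\rangle\times\langle b\rangle$ with
$\ord(a)=2$ and $\ord(b)=n/2$. This group is not cyclic, and
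$a\bdot b^{[n/2-1]}$ is product-one free. Hence the last inequality is an
equality for $S=1^{[3n/2-1]}\bdot a\bdot b^{[n/2-1]}$, which has length $2n-1$.
So the base $3\sqrt3/8$ cannot be increased.
\end{proof}

\end{document}
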